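\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Ind{\mathbf{1}}
\def\ep{\varepsilon}
\def\F{\overline F}
\def\G{\mathcal G}
\def\cV{\mathcal V}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\Mo{M^{\circ}}
\def\op{o_{\P}}

\title{The exact big jump domain of a tree-indexed random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the maximal displacement of a random walk with regularly varying steps, indexed by an arbitrary finite tree, to be asymptotic to its largest step. For centered steps of index $\alpha>2$, the expected maximum of the Gaussian walk on the same tree must be negligible compared to the largest step. For symmetric steps of index $\alpha<2$, the height must be negligible compared to the number of vertices. We also find the order of the maximal displacement on every tree, and an exact criterion for its tail on a single random tree. The main tool is an extension of Sakhanenko's strong approximation to all trees, with no loss in the rate.
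\end{abstract}

\section{Introduction}

Put independent copies of a symmetric random variable $X$, with $\P(X>x)\sim x^{-\alpha}$, on the $V$ edges of a rooted tree of height $H$. Let $M^X$ be the largest of them, which is of order $V^{1/\alpha}$, and let $M^S$ be the largest sum along a path issued from the root. On a star, $M^S/M^X\to1$ as $V\to\infty$ for every $\alpha$. On a path this never happens. On a large critical Galton--Watson tree with a light-tailed offspring law, the transition occurs at $\alpha=4$ \cite{Kesten,JM}.

Maillard \cite{Maillard} took up the problem for arbitrary trees. He proved that $M^S/M^X\to1$ if $H\le V^{1/D+o(1)}$ for some $D>\max(1,\alpha/2)$, and he asked whether, on a $D$-dimensional tree, $M^S$ and $M^X$ have the same order exactly when $\alpha\le 2D$. His condition is only sufficient, and it leaves a polynomial margin.

In this article we find the exact condition. In general it cannot be expressed through $H$ and $V$. It involves the expected maximum $\G$ of the walk with standard Gaussian steps on the same tree. For the law above, $M^S/M^X\to1$ in probability if and only if
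\[
 H=o(V)\quad(\alpha<2),\qquad \G=o\big(\sqrt{V/\log V}\big)\quad(\alpha=2),\qquad \G=o(V^{1/\alpha})\quad(\alpha>2).
\]
We treat regularly varying steps of every index, with or without drift, in the two settings of \cite{Maillard}:
\begin{itemize}
\item For a growing sequence of trees, we characterize when the maximum is asymptotic to the largest step (Theorem~\ref{th:1}), and we find the order of the maximal modulus whether or not this happens (Theorem~\ref{th:2}).
\item For a single random tree, we characterize when a large maximal modulus and a large step are asymptotically the same event (Theorem~\ref{th:3}).
\end{itemize}
For the maximal modulus, nothing is assumed about the shape of the tree. For one-sided maxima, a class of laws with unbalanced tails has to be excluded on very tall trees, and we show that the criterion can fail there.

We now review earlier work. Sharp results were known for Galton--Watson trees. Janson and Marckert \cite{JM} found the exact tail condition for a discrete snake to converge to the Brownian snake, and described the ``hairy'' limits that arise for heavier tails. Marzouk \cite{Marzouk} extended this to stable offspring laws, and Addario-Berry, Donderwinkel, Goldschmidt and Mitchell \cite{ADGM} to dependent displacements. Durrett \cite{Durrett} treated supercritical trees, and Lalley and Shao \cite{LS} the tail of the maximum of critical branching stable processes. For general trees we know of no criterion stronger than that of \cite{Maillard}, which has recently been used in \cite{Aurillard}. From \cite{JM,Maillard} we take the idea of separating the large steps from the small ones and showing that no branch carries two large steps.

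Coupling a tree-indexed walk with a Gaussian one, by cutting the tree into paths and coupling on each path, is an idea of Berestycki, Hutchcroft and Jego \cite[Section~10]{BHJ} and of Duquesne and Rebei \cite[Section~4.2]{DR}. The coupling of \cite{DR} allows dependent siblings, but it involves the Horton--Strahler number of the tree and loses logarithmic factors. An exact criterion cannot afford such a loss, and Proposition~\ref{prop:coupling} avoids it for independent real steps.

In summary, this article
\begin{itemize}
\item replaces the sufficient condition of \cite{Maillard} by a necessary and sufficient one,
\item derives the best possible conditions in terms of $H$ and $V$ alone, and answers the question of \cite{Maillard} for trees with $H\asymp V^{1/D}$, and
\item proves a strong approximation that has the same rate on every tree as on a path.
\end{itemize}

\section{Definitions and statements of results}

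Let $T$ be a finite tree with root $\rho$, vertex set $\cV$ and set of leaves $\cL$. Put $\cV^*=\cV\setminus\{\rho\}$ and $V=|\cV^*|\ge1$. We write $|v|$ for the depth of $v$, $H$ for the largest depth, and $u\le v$ if $u$ is $v$ or an ancestor of $v$. The \emph{ray} of $v$ is the set $\{u\in\cV^*:u\le v\}$. Given $T$, let $(X_u)_{u\in\cV^*}$ be iid copies of a real random variable $X$, and let $S_v$ be their sum over the ray of $v$. We write $(B_v)$ for such a walk with standard Gaussian steps, and set
\[
 \G=\E\Big[\max_{v\in\cV}B_v\,\Big|\,T\Big].
\]
This is a function of the tree alone. By \cite{DLP}, $V\G^2$ is within universal constant factors of the cover time of $T$.

Our assumption on the steps is that of \cite{Maillard}:
\begin{itemize}
\item[(XR)] The functions $\P(X>x)$ and $\F(x):=\P(|X|>x)$ vary regularly at $\infty$ with index $-\alpha<0$.
\end{itemize}
The tails are \emph{balanced} if $\liminf_{x\to\infty}\P(X>x)/\F(x)>0$. We set
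\[
 m(x)=\E[X\Ind_{(|X|\le x)}],\qquad \sigma(x)^2=\operatorname{Var}(X\Ind_{(|X|\le x)}),\qquad \Gamma(x)=H|m(x)|+\sigma(x)\G .
\]

We study four maxima at once. Each has the form $M=\max_{v\in\cA}f(S_v)$ and is compared with $\Mo=\max_{u\in\cV^*}f(X_u)$. To each we attach a depth $L$, as follows, where $U$ is a uniform vertex of $\cV^*$.
\[
\begin{array}{c|c|c|c|c}
 M& f(x)&\cA&\Mo&L\\ \hline
 M^{|S|}&|x|&\cV&M^{|X|}&H\\
 \widetilde M^{|S|}&|x|&\cL&M^{|X|}&H\\
 M^{S}&x&\cV&M^X&|U|\\
 \widetilde M^{S}&x&\cL&M^X&\min\{|z|:z\in\cL,\ z\ge U\}
\end{array}
\]
The first two maxima are called \emph{two-sided} and the last two \emph{one-sided}. Choose $a(k)$ with $k\,\P(f(X)>a(k))\to1$ as $k\to\infty$, and write $a=a(V)$. This is the scale of $\Mo$.

The first setting is a sequence $(T_n)$ of deterministic or random trees. We omit the index $n$ from the associated quantities. Call the law of $X$ \emph{exceptional} if its tails are not balanced and, in addition, either $\alpha=1$, or $1<\alpha\le2$ and $\E X=0$. For one-sided maxima only, we assume:
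\begin{itemize}
\item[(B)] The law of $X$ is not exceptional, or $\P(H\le V^{1-\delta})\to1$ for some $\delta>0$.
\end{itemize}
Note that (B) holds whenever $\alpha>2$ or the tails are balanced, and also under the hypotheses of \cite[Theorem~1]{Maillard}. We write $x^\pm$ for the positive and negative parts of $x$.

\begin{theorem}\label{th:1}
Assume (XR) and $V\to\infty$ in probability. Let $M$ be one of the four maxima, and assume (B) if it is one-sided. Then $M/\Mo\to1$ in probability if and only if $Q\to0$ in probability, where
\[
 Q=\begin{cases}
 \dfrac{\sigma(a)\,\G}{a}&\text{if $\alpha\ge2$ and $\E X=0$,}\\[3mm]
 \dfrac HV+\dfrac{H\,m(a)^++L\,m(a)^-}{a}&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

For example, for two-sided maxima the criterion reads $H=o(V)$ if $\alpha<1$, or if $1<\alpha<2$ and $\E X=0$. It reads $H=o(a)$ if $\alpha>1$ and $\E X\ne0$, and $\G=o(a)$ if $\alpha>2$ and $\E X=0$. The next result holds inside and outside the big jump domain.

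\begin{theorem}\label{th:2}
Assume (XR) and $V\to\infty$ in probability, and let $a$ be the scale of $M^{|X|}$. Then both $M^{|S|}/(a+\Gamma(a))$ and its inverse are tight.
\end{theorem}

The second setting is a single random finite tree, of arbitrary law. Put $\pi(x)=\P(M^{|X|}>x)$, and let $\triangle$ denote symmetric difference.

\begin{theorem}\label{th:3}
Assume (XR). As $x\to\infty$, the following are equivalent:
\begin{itemize}
\item[(a)] $\P(\{M^{|S|}>x\}\triangle\{M^{|X|}>x\})=o(\pi(x))$.
\item[(b)] For all $\ep,K>0$, $\P(\Gamma(x)>\ep x,\ V\F(x)\le K)=o(\pi(x))$.
\end{itemize}
Suppose that they hold, and that $1-\E[(1-s)^V]$ varies regularly at $0$ with index $\beta>0$. Then
\[
 \P(\{M>x\}\triangle\{\Mo>x\})=o(\P(\Mo>x))
\]
for both two-sided maxima and, if the tails are balanced, for both one-sided maxima. In particular, $\P(M>x)\sim\P(\Mo>x)$ in these cases.
\end{theorem}

The three theorems rest on the following coupling, which does not involve (XR).

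\begin{proposition}\label{prop:coupling}
For every $p>2$ there is $C_p<\infty$ with the following property. Let $T$ be a finite rooted tree, and let $(Y_u)_{u\in\cV^*}$ be independent centered random variables. They can be coupled with independent centered Gaussian variables $(g_u)_{u\in\cV^*}$ of the same variances in such a way that
\[
 \E\max_{v\in\cV}\Big|\sum_{\rho\ne u\le v}(Y_u-g_u)\Big|^p\le C_p\sum_{u\in\cV^*}\E|Y_u|^p .
\]
\end{proposition}

Finally, we record what can be said from $H$ and $V$ alone in the case where $\G$ matters.

\begin{corollary}\label{cor:HV}
In the setting of Theorem~\ref{th:1}, let $\alpha\ge2$ and $\E X=0$, and let the trees be deterministic. For $M/\Mo\to1$ in probability, the condition
\[
 \sigma(a)^2H\log(eV/H)=o(a^2)\quad\text{is sufficient, and}\quad \sigma(a)^2H=o(a^2)\quad\text{is necessary.}
\]
For any prescribed sequences $1\le H\le V$, there are trees for which the first condition is necessary, and trees for which the second is sufficient.
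\end{corollary}

\paragraph{Plan of the article.} Section~\ref{sec:discussion} explains the criterion and the limits of the results. Proposition~\ref{prop:coupling} is proved in Section~\ref{sec:coupling}, and the theorems in Section~\ref{sec:proofs}. Section~\ref{sec:examples} contains the proof of Corollary~\ref{cor:HV} and two examples. The facts on regular variation that we use are collected in Appendix~\ref{sec:rv}.

\section{Heuristics and discussion}\label{sec:discussion}

Only a bounded number of steps have size comparable to $a$, and they sit at uniform vertices. They lie on different rays when $H=o(V)$. Proposition~\ref{prop:coupling} turns all the other steps into Gaussian ones. This gives
\[
 S_v\approx m(a)|v|+\sigma(a)B_v+J_v ,
\]
where $J_v$ is the large step on the ray of $v$, if there is one, and $J$ is independent of $B$. This is a version of the hairy snake of \cite{JM} for general trees (Lemma~\ref{lem:decomp}).

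The ratio $\Mo/a$ is smaller than any given constant with probability bounded away from zero. So the first two terms must not reach the scale $a$ anywhere on the tree, which accounts for $\G$ and $Hm(a)^+$ in the criterion. A negative drift acts differently on a one-sided maximum. It does harm only along the ray through the largest step, which is why the typical depth $L$ replaces $H$.

Three limits of the results should be noted. First, we have no criterion for one-sided maxima when the law is exceptional and $H=V^{1-o(1)}$. Section~\ref{sec:examples} shows that the criterion of Theorem~\ref{th:1} can be false there. Second, Theorem~\ref{th:3} characterizes the asymptotic identity of two events. We do not claim that (b) is necessary for their probabilities to be equivalent. Third, for one-sided maxima Theorem~\ref{th:3} gives only a sufficient condition, and it requires balanced tails, which \cite[Theorem~2]{Maillard} does not.

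\section{Proof of Proposition~\ref{prop:coupling}}\label{sec:coupling}

We use the case of a path, which is due to Sakhanenko \cite{Sakhanenko}; see also \cite{Lifshits}.

\begin{fact}\label{fact:sakhanenko}
For $p>2$ there is $A_p<\infty$ such that any independent centered variables $Y_1,\dots,Y_k$ can be coupled with independent centered Gaussian variables $g_1,\dots,g_k$ of the same variances, with
$\E\max_{j\le k}|\sum_{i\le j}(Y_i-g_i)|^p\le A_p\sum_{i\le k}\E|Y_i|^p$.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Give a set $P\subset\cV^*$ the weight $w(P)=\sum_{u\in P}\E|Y_u|^p$. By scaling, we may assume $w(\cV^*)=1$.

We use the heavy path decomposition \cite{ST}. For each vertex of $\cV^*\setminus\cL$, choose a child whose subtree has the largest weight, and call it heavy. Following heavy children partitions $\cV^*$ into paths. A path has level $0$ if it starts at a child of $\rho$, and level $k+1$ if the parent of its first vertex lies on a path of level $k$. The subtree of a child that is not heavy has at most half the weight of the subtree of its parent. Hence $w(P)\le2^{-k}$ if $P$ has level $k$. If $v$ lies on such a path $P$, the ray of $v$ is a union of initial segments of paths $P_0,\dots,P_{k-1},P_k=P$. Here $P_i$ has level $i$ and depends only on $P$.

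Apply Fact~\ref{fact:sakhanenko} independently on each path $P$, and let $\Delta_P$ be the maximal error on $P$, so that $\E\Delta_P^p\le A_pw(P)$. Call a path $P$ of level $k$ \emph{bad} if $\Delta_P>2^{-k/(2p)}$. By Markov's inequality, this has probability at most $A_p2^{-k/2}$. Let $N_P$ be the number of bad paths among $P_0,\dots,P_{k-1}$. Then $N_P$ is independent of $\Delta_P$, and
\[
 \E e^{N_P}\le\exp\Big((e-1)A_p\sum_{i\ge0}2^{-i/2}\Big)=:A_p' .
\]
Therefore $\Theta=\max_Pe^{N_P/p}\Delta_P$ satisfies $\E\Theta^p\le\sum_P\E e^{N_P}\,\E\Delta_P^p\le A_pA_p'$.

Along a ray, the successive bad paths have $N_P=0,1,2,\dots$, and each satisfies $\Delta_P\le e^{-N_P/p}\Theta$. Summing separately over the bad paths and the others gives
\[
 \max_v\Big|\sum_{\rho\ne u\le v}(Y_u-g_u)\Big|\le\Theta\sum_{j\ge0}e^{-j/p}+\sum_{k\ge0}2^{-k/(2p)} .
\]
The $L^p$ norm of the right-hand side is bounded in terms of $p$ only.
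\end{proof}

\section{Regularly varying steps: proofs of Theorems~\ref{th:1}, \ref{th:2} and \ref{th:3}}\label{sec:proofs}

From now on (XR) is in force, and (R1)--(R4) refer to Appendix~\ref{sec:rv}. The constants $c,C>0$ may change from line to line and do not depend on the tree. We write $\op(a)$ for a random variable whose ratio to $a$ tends to $0$ in probability. In estimates involving a vertex $v$, this variable does not depend on $v$. Put $\kappa=(1-\alpha/2)^+<1$, and fix $p>\alpha+2$ so large that
\[
 \lambda:=1-(\alpha+1)/p>\kappa .
\]
The trees in the next four lemmas are deterministic.

\begin{lemma}\label{lem:gauss}
For every tree and every $q\ge1$:
\begin{itemize}
\item[(i)] $c\sqrt H\le\G\le C\sqrt{H\log(eV/H)}\le C\sqrt V$;
\item[(ii)] $\operatorname{Var}(\max_vB_v)\le H$ and $\E\max_v|B_v|^q\le C_q\G^q$;
\item[(iii)] $\P(\max_{v\in\cL}B_v\ge\G/2)\ge c$.
\end{itemize}
\end{lemma}

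\begin{proof}
For a deepest leaf $z$ we have $\G\ge\E B_z^+=\sqrt{H/2\pi}$. The canonical metric of $B$ is the square root of the graph distance. The contour exploration visits all vertices in $2V$ steps, so $\cV$ is covered by $1+2V/r^2$ balls of radius $r$, and by a single ball if $r\ge\sqrt H$. Dudley's bound \cite{BLM} gives $\G\le C\int_0^{\sqrt H}\sqrt{\log(1+2V/r^2)}\,dr$, which proves (i).

The maximum of $B$ is a $\sqrt H$-Lipschitz function of the steps, and $\max|B|\le\max B+\max(-B)$. So (ii) follows from (i) and Gaussian concentration \cite{BLM}.

By (ii) and the Paley--Zygmund inequality, $\P(\max_vB_v\ge\G/2)\ge c$. Condition on the first vertex, in depth-first order, at which $B\ge\G/2$. The steps from there to a fixed leaf descending from it have a nonnegative sum with probability at least $1/2$. This gives (iii).
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $b$ be large. Let $Y$ be either $X\Ind_{(|X|\le b)}$, or $X$ conditioned on $|X|\le b$. Denote its mean by $\mu_b$ and its standard deviation by $s_b$. Then for $x\ge b$,
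\begin{equation}\label{eq:compare}
 |\mu_b-m(x)|\le2x\F(b),\qquad|s_b-\sigma(x)|\le2x\F(b)^{1/2}.
\end{equation}
On any tree, the walk with steps distributed as $Y$ can be realized as
\begin{equation}\label{eq:remainder}
 \mu_b|v|+s_bB_v+R_v,\qquad\text{where}\quad\E\max_v|R_v|^p\le Cb^pV\F(b).
\end{equation}
\end{lemma}

\begin{proof}
Couple $Y$ with $X$ so that $Y=X$ on $\{|X|\le b\}$. Then $|Y-X\Ind_{(|X|\le x)}|\le2x\Ind_{(|X|>b)}$, which gives \eqref{eq:compare}. For \eqref{eq:remainder}, apply Proposition~\ref{prop:coupling} to $Y-\mu_b$ and use (R2).
\end{proof}

\begin{lemma}\label{lem:height}
Let $V\to\infty$, and let $M$ be any of the four maxima. If $M/\Mo\to1$ in probability, then $H=o(V)$.
\end{lemma}

\begin{proof}
Suppose that $H\ge cV$ along a subsequence. By (R4), we can choose $K$ such that the event $E=\{M\le Ka/2,\ \Mo\le Ka/2\}$ eventually has probability at least $1/2$. Let $I=(Ka,2Ka]$. We may assume that $\P(X\in I)\ge c/V$. In the two-sided case this may require passing to a further subsequence and replacing $X$ by $-X$.

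Split a longest ray into two halves $A_1,A_2$, with $A_1$ closer to the root. For $i=1,2$, pick $u_i$ uniformly in $A_i$, and let $X_i'$ have the law of $X$ given $X\in I$, all independently. Let $S'$ be the walk obtained by replacing $X_{u_2}$ with $X'_2$. Let $S''$ be obtained by also replacing $X_{u_1}$ with $X_1'$.

Put $N_i=\#\{u\in A_i:X_u\in I\}$. With respect to the law of the original steps, the steps of $S'$ and $S''$ have densities $N_2/\E N_2$ and $N_1N_2/(\E N_1\E N_2)$. These are bounded in $L^2$, because $N_1,N_2$ are independent binomial variables with means bounded below. Hence $M/\Mo\to1$ in probability for $S'$ and $S''$ as well.

On $E$, the value of $\Mo$ is $X_2'$ for $S'$ and $X_1'\vee X_2'$ for $S''$. So with probability at least $1/2-o(1)$, the event $E$ occurs and some $v\in\cA$ satisfies $f(S_v')\ge0.9X_2'$. Since $f(S_v)\le Ka/2$, we must have $v\ge u_2$. Moreover $S'_v\ge0$: in the two-sided case, this follows from $S_v'\ge X_2'-|S_v|-|X_{u_2}|$. Thus
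\[
 S_v''\ge0.9X_2'+X_1'-X_{u_1}\ge1.4\,(X_1'\vee X_2')-\op(a),
\]
which is a contradiction.
\end{proof}

Call a sequence of trees with $V\to\infty$ \emph{tame} if $V\F(a)$ is bounded, or if $H\le V^{1-\delta}$ eventually for some $\delta>0$. In the two-sided case, every sequence is tame.

\begin{lemma}\label{lem:decomp}
Consider a tame sequence with $H=o(V)$. Put
\[
 b=(H/V)^{1/(4\alpha+4)}a,\qquad\xi_u=X_u\Ind_{(|X_u|>b)},\qquad J_v=\sum_{\rho\ne u\le v}\xi_u .
\]
Then $H\F(b)\to0$ and $\F(b)^{1/2}\G\to0$. With probability tending to $1$, no ray contains two vertices with $\xi_u\neq0$. Moreover, the walk can be constructed together with a Gaussian walk $B$, independent of $(\xi_u)$, such that
\begin{equation}\label{eq:decomp}
 \max_v|S_v-Z_v-J_v|=\op(a),\qquad\text{where}\quad Z_v=m(a)|v|+\sigma(a)B_v .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=b/a$, so that $\theta\to0$. We have $b\to\infty$, because $a=V^{1/\alpha+o(1)}$. Also $V\F(a)=V^{o(1)}$, so tameness gives $V\F(a)\le\theta^{-1/2}$ eventually. By (R1), $V\F(b)\le2\theta^{-\alpha-1}=2(V/H)^{1/4}$. Hence
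\[
 H\F(b)\le2(H/V)^{3/4},\qquad VH\F(b)^2\le4(H/V)^{1/2}.
\]
The first bound and Lemma~\ref{lem:gauss}(i) give the two limits. The second gives the claim on rays, since there are at most $VH$ pairs $u<v$ in $\cV^*$.

Take iid variables $Y_u$ with the law of $X$ given $|X|\le b$, coupled with $B$ as in \eqref{eq:remainder}. Take $(\xi_u)$ independent of all these, and set $X_u=\xi_u+Y_u\Ind_{(\xi_u=0)}$, which has the correct law. If no ray contains two nonzero $\xi_u$, then
\[
 |S_v-Z_v-J_v|\le b+|R_v|+H|\mu_b-m(a)|+|s_b-\sigma(a)|\,|B_v| .
\]
The $L^p$ norm of $\max|R_v|$ is at most $C\theta^\lambda a=o(a)$. The last two terms are $\op(a)$ by \eqref{eq:compare}, Lemma~\ref{lem:gauss}(ii) and the two limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
It suffices to treat deterministic trees. Indeed, the two conditions say respectively that $\E[1\wedge|M/\Mo-1|\mid T_n]$ and $\E[1\wedge Q\mid T_n]$ tend to $0$ in probability. We may pass to subsequences along which the assumed convergences, including those in the hypotheses, hold almost surely.

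Both conditions imply $H=o(V)$. For the first, this is Lemma~\ref{lem:height}. For the second, it is immediate or follows from $\sigma(a)^2\G^2\ge ca^2\F(a)H\ge ca^2H/V$, by (R3). So we assume $H=o(V)$ throughout, and write $m=m(a)$ and $\sigma=\sigma(a)$.

Let $u^*$ maximize $f(X_u)$, with ties broken by iid uniform marks, and let $M^{(2)}$ be the second largest of the $f(X_u)$. For $u\in\cV^*$, let $z(u)$ be a vertex of least depth in $\{v\in\cA:v\ge u\}$. The vertex $u^*$ is uniform, so in the one-sided cases $|z(u^*)|$ has the law of $L$.

In Steps 1--3 the sequence is tame, and we use the construction of Lemma~\ref{lem:decomp}. With probability tending to $1$,
\begin{equation}\label{eq:J}
 f(J_v)=\Mo\quad\text{for }v\ge u^*,\qquad f(J_v)\le M^{(2)}\quad\text{for all other }v .
\end{equation}
In particular, $\max|Z_v|=\op(a)$ implies $M/\Mo\to1$.

\medskip\noindent\emph{Step 1: a necessary condition.} Let $w$ maximize $f(Z_v)$ over $\cL$. It is independent of $(\xi_u)$, so $\P(J_w\ne0)\le H\F(b)\to0$. Hence $M\ge f(Z_w)-\op(a)$. If $M/\Mo\to1$, it follows that $f(Z_w)\le\max_uf(\xi_u)+\op(a)$. The variables $f(Z_w)$ and $\max_uf(\xi_u)$ are independent, and by (R4) the latter is at most $\delta a$ with probability tending to $\exp(-\delta^{-\alpha})>0$. Therefore $M/\Mo\to1$ implies
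\begin{equation}\label{eq:nec}
 \P\Big(\max_{v\in\cL}f(Z_v)>2\delta a\Big)\to0\quad\text{for every }\delta>0 .
\end{equation}

\medskip\noindent\emph{Step 2: the case $\alpha\ge2$, $\E X=0$.} By (R2), $H|m|\le CaH\F(a)=o(a)$. So \eqref{eq:nec} and Lemma~\ref{lem:gauss}(iii) give $\sigma\G=o(a)$. Conversely, $\sigma\G=o(a)$ gives $\max|Z_v|=\op(a)$ by Lemma~\ref{lem:gauss}(ii).

\medskip\noindent\emph{Step 3: the other cases.} We claim that
\begin{equation}\label{eq:drift}
 \sigma|B_v|\le\tfrac12|m|\,|v|+\op(a).
\end{equation}
If $\alpha<2$, then $\sigma\G\le Ca\F(b)^{1/2}\G=o(a)$ by (R3), which is enough. If $\alpha\ge2$, then $m\to\E X\ne0$ and $\sigma=V^{o(1)}$. The Gaussian tail bound and the inequality $(s+t)^2\ge4st$ then give
\[
 \P\big(\exists v:\sigma|B_v|>\tfrac12|m|\,|v|+\delta a\big)\le2V\exp(-\delta a|m|/\sigma^2)\to0 ,
\]
and the claim follows.

In the two-sided cases, \eqref{eq:nec} and \eqref{eq:drift} at a deepest leaf give $H|m|=o(a)$. Conversely, $H|m|=o(a)$ gives $\max|Z_v|=\op(a)$. This settles these cases.

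In the one-sided cases, the same argument shows that $Hm^+=o(a)$ is necessary, so we assume it. By \eqref{eq:decomp} and \eqref{eq:drift},
\begin{equation}\label{eq:pointwise}
 J_v-\tfrac32m^-|v|-\op(a)\le S_v\le J_v-\tfrac12m^-|v|+\op(a).
\end{equation}
Together with \eqref{eq:J}, this yields
\begin{equation}\label{eq:sandwich}
 \Mo-\tfrac32m^-|z(u^*)|-\op(a)\le M\le\max\big(M^{(2)},\ \Mo-\tfrac12m^-|z(u^*)|\big)+\op(a).
\end{equation}
By (R4), $(\Mo-M^{(2)})/a$ converges in law to a strictly positive variable. So $M/\Mo\to1$ if and only if $Lm^-=\op(a)$. The theorem is now proved for tame sequences.

\medskip\noindent\emph{Step 4: sequences that are not tame.} Passing to subsequences, it remains to treat a one-sided maximum when $V\F(a)\to\infty$ and $H=V^{1-o(1)}$. The tails are then not balanced, and by (B) the law is not exceptional. There are three possibilities:
\begin{itemize}
\item[(i)] $\alpha>1$ and $\E X>0$, or $\alpha>2$ and $\E X=0$;
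\item[(ii)] $\alpha>1$ and $\E X<0$;
\item[(iii)] $\alpha<1$.
\end{itemize}
In case (i), we have $H/a\to\infty$, respectively $\sqrt H/a\to\infty$, so $Q\to\infty$. The law of large numbers, respectively the central limit theorem, on a longest ray gives $\liminf\P(M>Ka)\ge1/2$ for every $K$. So both conditions fail.

In cases (ii) and (iii), let $S'\ge S$ be the walk with steps $X_u\vee(-r)$. In case (ii) we take $r$ so large that these steps have negative mean, and in case (iii) we take $r=0$. The new steps have balanced tails and the same scale $a$. With probability tending to $1$, they have the same $\Mo$, $M^{(2)}$ and $u^*$. The positive part of their truncated mean is $O(a/V)$, by (R2) in case (iii). So \eqref{eq:pointwise} and \eqref{eq:sandwich} apply to $S'$. This gives $M\le\Mo+\op(a)$. In case (ii) it also shows that $M/\Mo\to1$ forces $L=\op(a)$, that is, $Q\to0$.

In both cases, $m<0$ and $\E[|X|\wedge a]\le Cm^-$ eventually. In case (iii), this is because (R2) and $\P(X>a)=o(\F(a))$ give $m\sim-\frac{\alpha}{1-\alpha}a\F(a)$. Suppose that $Q\to0$. Let $D_u$ be the sum of $|X_w|$ over the vertices $w\neq u$ of the ray of $z(u)$. It is independent of $X_u$. For $\delta\in(0,1)$, Markov's inequality applied to the sum of the $|X_w|\wedge a$ gives
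\[
 \P(\exists u:X_u>\delta a,\ D_u>\delta a)\le V\P(X>\delta a)\,\E\Big[1\wedge\frac{CLm^-}{\delta a}\Big]\to0 .
\]
Hence $M\ge\Mo-D_{u^*}=\Mo-\op(a)$, which proves sufficiency.

It remains to prove necessity in case (iii). If $Q\not\to0$, there is $\eta>0$ such that, along a subsequence, $\P(L>2h)\ge\eta$ with $h=\lceil\eta/\F(a)\rceil$. A uniform vertex has on average at most one descendant at distance exactly $h$. So with probability at least $\eta/2$, we have $|z(u^*)|>2h$ and $u^*$ has at most $2/\eta$ such descendants.

On this event, there is a family of at most $2/\eta$ paths of $h$ vertices, avoiding $u^*$ and determined by it, such that the ray of every $v\in\cA$ with $v\ge u^*$ contains one of them. If $|u^*|>h$, take the first $h$ vertices of the ray of $u^*$. Otherwise, take the paths that lead from $u^*$ to its descendants at distance $h$.

Given $u^*$, its mark and the value $X_{u^*}>0$, the other steps are iid. Each is less than $-a$ with probability at least $\P(X<-a)\sim\F(a)$. By Harris's inequality \cite{BLM}, with conditional probability at least $c(\eta)>0$, every path of the family contains such a step. Then $S_v\le S_v'-a$ for all $v\in\cA$ with $v\ge u^*$. By \eqref{eq:J} and \eqref{eq:pointwise} for $S'$, we get $M\le\max(M^{(2)},\Mo-a)+\op(a)$ on an event of probability bounded below. So $M/\Mo\not\to1$.
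\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
The estimates below are uniform over trees with $V$ large, so we may fix the tree. Write $m,\sigma,\Gamma$ for the values at $a$, and put $Z_v=m|v|+\sigma B_v$.

Let $K\ge1$. With probability at least $1-2K^{-\alpha}$, no step exceeds $Ka$ in modulus. Apply \eqref{eq:remainder} to $X\Ind_{(|X|\le Ka)}$, and \eqref{eq:compare} to the levels $a\le Ka$. Since $H\le V$, $\G\le C\sqrt V$ and $V\F(a)\to1$, we find that on this event
\begin{equation}\label{eq:order}
 \big|M^{|S|}-\max_v|Z_v|\big|\le W,\qquad\text{where}\quad\E W\le C_Ka .
\end{equation}
As $\E\max|Z_v|\le C\Gamma$, the ratio $M^{|S|}/(a+\Gamma)$ is tight.

For the inverse, we first show that for small $\delta$,
\begin{equation}\label{eq:small}
 \P\big(\max_v|Z_v|\le\delta\Gamma\big)\le C\delta^{2/3}.
\end{equation}
Let $\Lambda=H|m|+\sigma\sqrt H$. At a deepest leaf, $Z$ is Gaussian with mean $Hm$ and variance $\sigma^2H$, so its density on $[-\Lambda/4,\Lambda/4]$ is at most $C/\Lambda$. This proves \eqref{eq:small} when $\Gamma\le\delta^{-1/3}\Lambda$. In the opposite case, use $\max|Z_v|\ge\sigma\max B_v-H|m|$. The right-hand side has mean at least $\Gamma-2\Lambda\ge\Gamma/2$ and variance at most $\Lambda^2\le\delta^{2/3}\Gamma^2$, so Chebyshev's inequality gives \eqref{eq:small}.

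Given $\eta>0$, we can now choose $K$, $\delta$ and then $K'$ such that, by \eqref{eq:order} and \eqref{eq:small}, $\P(M^{|S|}\le\delta\Gamma/2)\le\eta$ whenever $\Gamma>K'a$. When $\Gamma\le K'a$, we use $M^{|S|}\ge M^{|X|}/2$ and (R4) instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Put $\tau=V\F(x)$, $g=\sigma(x)\G/x$ and $\phi(x)=\E[1\wedge\tau]$. Since $\pi(x)=\E[1-(1-\F(x))^V]$, we have $\phi/2\le\pi\le\phi$. By (R1), (R3) and Lemma~\ref{lem:gauss}(i), for large $y\le x$,
\begin{equation}\label{eq:phi}
 \phi(y)\le2(x/y)^{\alpha+1}\phi(x),\qquad \F(x)^{1/2}\G\le Cg,\qquad H\F(x)\le Cg^2 .
\end{equation}

\medskip\noindent\emph{(a) implies (b).} Fix $\ep,K$, and a tree with $\tau\le K$ and $\Gamma(x)>\ep x$. Let $\theta\in(0,1)$ and $b=\theta x$. For large $x$, the event $\{M^{|X|}\le b\}$ has probability at least $c(\theta,K)>0$. Conditionally on it, the walk has the form \eqref{eq:remainder}, with $\E\max|R_v|^p\le CK(\theta^\lambda x)^p$.

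Let $D=\max(H|\mu_b|,s_b\G/2)$. With probability at least a universal $c_0>0$, we have $\max_v\big|\mu_b|v|+s_bB_v\big|\ge D$. To see this, assume by symmetry that $\mu_b\ge0$, and use either a deepest leaf or Lemma~\ref{lem:gauss}(iii). Hence there is a constant $A=A(K)$ such that
\begin{equation}\label{eq:works}
 D\ge A\theta^\lambda x\quad\Longrightarrow\quad\P(M^{|X|}\le\theta x<M^{|S|}\mid T)\ge c(\theta,K)\,c_0/2 .
\end{equation}
Choose $\theta_1$ with $A\theta_1^\lambda\le\ep/2$. For $\theta=\theta_1$, \eqref{eq:compare} and \eqref{eq:phi} give $H|\mu_b|\ge(\ep-g-C_{\theta_1}g^2)x$. So there is $\eta>0$ such that \eqref{eq:works} applies with $\theta_1$ whenever $g\le\eta$. If $g>\eta$, then (R3) gives $s_b\G\ge\theta^\kappa\eta x/2$ for fixed $\theta$ and large $x$. Since $\kappa<\lambda$, \eqref{eq:works} then applies with a small fixed $\theta_2$. Integrating over the tree, we obtain
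\[
 c\,\P(\Gamma(x)>\ep x,\ \tau\le K)\le\sum_{i=1,2}\P(M^{|X|}\le\theta_ix<M^{|S|}).
\]
The right-hand side is $o(\phi(x))$ by (a) and \eqref{eq:phi}.

\medskip\noindent\emph{(b) implies the other statements.} We first bound the tail of $g$. By (b) with $\ep=K=1$, we have $\P(\sigma(y)\G>y)\le2\phi(y)$ for all $y$ larger than some $y_0$. The function $\sigma(y)/y$ varies regularly with index $\kappa-1<0$. Let $t\in(0,1]$ and $y=(t/2)^{2/(1-\kappa)}x$. After increasing $y_0$, Potter's bounds give $\sigma(y)/y\ge\sigma(x)/(tx)$ if $y\ge y_0$, and then $\P(g>t)\le2\phi(y)$. If $y<y_0$, then trivially $\P(g>t)\le C\phi(y_0)$. In both cases, \eqref{eq:phi} yields $\P(g>t)\le Ct^{-r}\phi(x)$, with $r=2(\alpha+1)/(1-\kappa)$. Hence, for $\ep\le1$ and large $x$,
\begin{equation}\label{eq:g}
 \E[g^{r+1}\Ind_{(g\le\ep)}]\le C\ep\,\phi(x).
\end{equation}

Let $M$ be any of the four maxima, and let $E=\{M>x\}\triangle\{\Mo>x\}$. Fix $K\ge1$, $0<\theta<\delta<1/4$ and a small $\ep$, and put $b=\theta x$. Let $W$ be the maximal modulus of the walk with steps $X_u\Ind_{(|X_u|\le b)}$. The event $E$ can occur only if one of the following does:
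\begin{enumerate}
\item some ray contains two steps of modulus greater than $b$;
\item $(1-\delta)x<\Mo\le(1+\delta)x$;
\item $W>\delta x$.
\end{enumerate}
Consider a tree with $\tau\le K$ and $\Gamma(x)\le\ep x$, so that $g\le\ep$, and let $x$ be large. By \eqref{eq:phi}, the first event has probability at most $VH\F(b)^2\le C_\theta\ep^2\tau$. By regular variation, the second has probability at most $C\delta\tau$. For the third, \eqref{eq:compare} and \eqref{eq:phi} give $H|m(b)|\le C_\theta\ep x\le\delta x/3$ if $\ep$ is small, and $\sigma(b)\G\le C_\theta gx$. So \eqref{eq:remainder}, Lemma~\ref{lem:gauss}(ii) and Markov's inequality give
\[
 \P(W>\delta x\mid T)\le C(\theta^\lambda/\delta)^p\tau+C_{\theta,\delta}\,g^{r+1}.
\]
Now integrate over the tree, using (b), \eqref{eq:g} and $\E[\tau\Ind_{(\tau\le K)}]\le K\phi(x)$. We get
\[
 \limsup_{x\to\infty}\frac{\P(E,\ \tau\le K)}{\phi(x)}\le CK\big(\delta+(\theta^\lambda/\delta)^p\big)+C_{K,\theta,\delta}\,\ep .
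\]
Letting $\ep$, $\theta$ and $\delta$ tend to $0$ in this order shows that the left-hand side vanishes.

It remains to bound $\P(E,\tau>K)$. For $M=M^{|S|}\ge M^{|X|}/2$, the event $E$ forces $M^{|X|}\le2x$. So $\P(E,\tau>K)\le e^{-cK}\P(\tau>K)\le e^{-cK}\phi(x)$, and (a) follows as $K\to\infty$. For the other maxima, the additional hypothesis gives
\[
 \P(\tau>K)\le2\,\E[1-(1-\F(x)/K)^V]\sim2K^{-\beta}\pi(x).
\]
Hence $\P(E)=o(\pi(x))$ for all four maxima. Finally, if the tails are balanced, then $\P(M^X>x)\ge c\,\pi(x)$, by concavity of $s\mapsto1-(1-s)^V$.
\end{proof}

\section{Extremal trees: proof of Corollary~\ref{cor:HV}}\label{sec:examples}

Given $1\le H\le V$, the \emph{spider} consists of $\lfloor V/H\rfloor$ disjoint paths of length $H$ issued from the root, called its legs. The \emph{broom} has a single such path. In both trees, the remaining vertices are leaves attached to the root.

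\begin{proof}[Proof of Corollary~\ref{cor:HV}]
The first sentence follows from Theorem~\ref{th:1} and Lemma~\ref{lem:gauss}(i). For the spider, the values of $B$ at the ends of the legs are independent with variance $H$, so $\G\ge c\sqrt{H\log(eV/H)}$. For the broom, $\G\le C\sqrt H+C\sqrt{\log(eV)}$, and $\sigma(a)\sqrt{\log(eV)}=o(a)$. Now apply Theorem~\ref{th:1} to these trees.
\end{proof}

\paragraph{The question of \cite{Maillard}.} Let $X$ be symmetric with $\P(X>x)\sim x^{-\alpha}$, and let $H\asymp V^{1/D}$ with $D>1$. By symmetry, $\P(M^S>t)\le\P(M^{|S|}>t)\le2\P(M^S>t)$. So by Theorem~\ref{th:2}, $M^S/M^X$ is tight if and only if $\sigma(a)\G=O(V^{1/\alpha})$. Here $\G=V^{1/(2D)+o(1)}$ by Lemma~\ref{lem:gauss}(i). Thus the ratio is not tight if $\alpha>2D$, while it tends to $1$ if $\alpha<2D$. At $\alpha=2D$, it is tight if and only if $\G=O(\sqrt H)$. This holds for the broom and fails for the spider. So the proposed equivalence is true away from the endpoint $\alpha=2D$, and false in general at the endpoint.

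\paragraph{Assumption (B) cannot be dropped.} Let $1<\alpha<2$ and $\E X=0$, with $\P(X<-x)\sim x^{-\alpha}$ and $\P(X>x)\sim x^{-\alpha}/\log x$. For one-sided maxima, $a^\alpha\asymp V/\log V$ and $0<m(a)\asymp a^{1-\alpha}$. So $Q\to0$ if and only if $H=o(a^\alpha)$.

Take the spider with $H=\lfloor\ep a^\alpha\rfloor$. Its number of legs tends to infinity. The values of $S/H^{1/\alpha}$ at their ends are independent, and each converges in law to an $\alpha$-stable law, whose support is $\mathbb R$ since $\alpha>1$. Hence $\widetilde M^S/a\to\infty$ in probability for every fixed $\ep>0$. By a diagonal argument, the same holds if $\ep$ tends to $0$ slowly enough. Then $Q\to0$, although $M^S/M^X$ and $\widetilde M^S/M^X$ tend to infinity.

\appendix
\section{Regularly varying functions}\label{sec:rv}

Under (XR), the following are standard consequences of Potter's bounds and Karamata's theorem \cite[Sections~1.5 and 1.6]{BGT}.

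\begin{itemize}
\item[(R1)] If $h>0$ varies regularly with index $\gamma$ and $\eta>0$, then $\frac12(x/y)^{\gamma-\eta}\le h(x)/h(y)\le2(x/y)^{\gamma+\eta}$ for all large $y\le x$. In particular, $\F(y)\le2(x/y)^{\alpha+1/2}\F(x)$.

\item[(R2)] For $q>\alpha$, we have $\E[|X|^q\Ind_{(|X|\le x)}]\sim\frac{\alpha}{q-\alpha}x^q\F(x)$. If $\alpha>1$, then $\E[|X|\Ind_{(|X|>x)}]\sim\frac{\alpha}{\alpha-1}x\F(x)$. The same statements hold for $X^+$ and its tail.

\item[(R3)] The function $\sigma$ varies regularly with index $(1-\alpha/2)^+$. For large $x$, we have $\sigma(x)^2\ge cx^2\F(x)$, and also $\sigma(x)^2\le Cx^2\F(x)$ if $\alpha<2$. The variance of $X$ given $|X|\le x$ is asymptotic to $\sigma(x)^2$. (If $\E X^2<\infty$, both variances converge to $\operatorname{Var}X>0$. Otherwise, both are asymptotic to $\E[X^2\Ind_{(|X|\le x)}]$.)

\item[(R4)] We have $a(k)=k^{1/\alpha+o(1)}$ and $k\,\P(f(X)>ta(k))\to t^{-\alpha}$ for $t>0$. By the Poisson limit theorem, the two largest of the $f(X_u)/a$ therefore converge jointly in law, as $V\to\infty$, to variables $\zeta_1>\zeta_2>0$ with $\P(\zeta_1\le t)=\exp(-t^{-\alpha})$.
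\end{itemize}

\end{document}
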